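\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\calB{{\mathcal B}}
\def\calT{{\mathcal T}}
\def\calX{{\mathcal X}}
\def\eps{\varepsilon}
\def\ls{\lesssim}

\begin{document}

\title[Uniqueness without a Sign Hypothesis]{Uniqueness for the 2D Euler Equations \\ on Singular Domains without a Sign Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every convex polygon, bounded vorticity solutions to the 2D Euler equations are unique for a positive time if the initial vorticity is Lipschitz (or sufficiently H\"older) near the boundary. Nothing is assumed about its sign or support. Uniqueness is global for Lipschitz data if all obtuse angles exceed $\frac{3\pi}4$, as well as on regular polygons with at least six sides. We also show that on every bounded simply connected domain, global uniqueness holds for a dense $G_\delta$ set of bounded initial vorticities.
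\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\Omega\subseteq\mathbb R^2$ be a bounded simply connected domain, and let $G\ge 0$ be the Green's function of $-\Delta$ on it. The vorticity of an ideal fluid confined to $\Omega$ solves the Euler equations
\beq\label{1.1}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=(\partial_2\psi,-\partial_1\psi),\qquad \psi(t,z)=\int_\Omega G(z,z')\,\omega(t,z')\,dz'.
\eeq
By a {\it weak solution} on $(0,T)$ with initial value $\omega_0\in L^\infty(\Omega)$ we mean $\omega\in L^\infty((0,T)\times\Omega)$ such that
\[
\int_0^T\!\!\int_\Omega\omega\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dz\,dt=-\int_\Omega\omega_0\,\varphi(0,\cdot)\,dz\qquad\forall\varphi\in C_c^\infty([0,T)\times\Omega).
\]
This is the Yudovich class. Global weak solutions (those with $T=\infty$) always exist \cite{GL}, and the central question is whether they are unique.

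On smooth domains they are, by the work of Wolibner \cite{W} for H\"older continuous vorticities and of Yudovich \cite{Y} for bounded ones. The latter result extends to domains whose corners have angles at most $\frac\pi2$ \cite{BDT,LMW,DT}, and to a class of domains without corners that contains those with $C^{1,\alpha}$ boundaries for $\alpha>\frac12$ \cite{AN2}. See also \cite{C} for a H\"older theory on acute sectors.

At an obtuse corner the velocity is in general not log-Lipschitz, and the available theorems keep the vorticity away from it. Lacave \cite{L}, Lacave and Zlato\v s \cite{LZ}, and Han and Zlato\v s \cite{HZ1,HZ2} obtained uniqueness on increasingly general domains when $\omega_0$ is constant near $\partial\Omega$. Corners with angles above $\pi$ are allowed in \cite{L,HZ2}, which assume in addition that $\omega$ has a sign. Without that hypothesis, particles can reach such corners in finite time \cite{KZ,LZ}. Agrawal and Nahmod \cite{AN1} allowed non-constant vorticity at an obtuse corner, provided it is non-negative and supported on one side of the bisector. These results leave out most smooth data even on a regular hexagon, and it is pointed out in \cite{AN2} that smoothness of $\omega_0$ is of no obvious help because it can be lost.

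Our main result is a uniqueness theorem in which vorticity of either sign may flow through obtuse corners, in both directions and any number of times. Below, $\Pi(z)$ is the product of the distances from $z$ to the lines containing the sides of a polygon $\Omega$.

\begin{theorem}\label{T.1.1}
Let $\Omega$ be a convex polygon with at least one obtuse angle, and let $\theta$ be the smallest such angle. Let $\gamma_0:=\frac{2\theta}\pi-1\in(0,1)$, $\alpha\in(1-\gamma_0,1]$, and $\omega_0\in L^\infty(\Omega)$.

(i) If $\omega_0$ is $\alpha$-H\"older continuous on a neighborhood of $\partial\Omega$ in $\overline\Omega$, then there is $T>0$ such that the weak solution on $(0,T)$ with initial value $\omega_0$ is unique.

(ii) For $\omega_0$ as in (i), the global weak solution is unique in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha\gamma_0>1-\gamma_0$;
\item[(b)] all angles of $\Omega$ are equal, and $\gamma_0\ge\frac12$ or $4\alpha\gamma_0>1$.
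\end{itemize}

(iii) The global weak solution is also unique if $|\omega_0-a|\le C\,\Pi^\alpha$ for some $a,C\in\mathbb R$.

\noindent In all these cases the flow maps extend to H\"older homeomorphisms of $\overline\Omega$. In particular, the solution stays H\"older continuous on $\overline\Omega$ if $\omega_0$ is.
\end{theorem}

{\it Remarks.} 1. For Lipschitz $\omega_0$, part (i) applies to every convex polygon, (a) means $\theta>\frac{3\pi}4$, and (b) covers all equiangular polygons with at least six sides. Part (iii) applies on every convex polygon to each $\omega_0\in C^{1,1}(\overline\Omega)$ that is constant {\it on} $\partial\Omega$. It also contains the result of \cite{LZ} for these domains.
\smallskip

2. Boundary particles can reach an obtuse vertex in finite time \cite{IMY}. Under the extended flow they do not stay there as a rule, but continue along the next side.
\smallskip

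3. We do not claim that the exponents are optimal. The theorem does not cover arbitrary bounded data, nor global uniqueness for all Lipschitz data on, say, a regular pentagon.
\smallskip

Our second result needs neither a sign nor any regularity of $\partial\Omega$. Let $\calB$ be the closed unit ball of $L^\infty(\Omega)$.

\begin{theorem}\label{T.1.2}
Let $\Omega\subseteq\mathbb R^2$ be any bounded simply connected domain.

(i) For any $\omega_0\in L^\infty(\Omega)$ and $\eps>0$ there is $\chi:\Omega\to[0,1]$ with $|\{\chi\ne1\}|<\eps$ such that there is exactly one global weak solution with initial value $\chi\omega_0$.

(ii) The $\omega_0\in\calB$ with exactly one global weak solution form a dense $G_\delta$ subset of the complete metric space $(\calB,\|\cdot\|_{L^1})$.
\end{theorem}

Here is the idea behind Theorem \ref{T.1.1}. In conformal coordinates $(x,y)$ at a vertex with angle $(1+\gamma)\frac\pi2$, the singular part of $\psi$ is $c(t)y$. Its flow is a translation in a travel time coordinate $\tau$, which we borrow from \cite{AN2}. The corresponding change of variables is bi-Lipschitz in \cite{AN2}, but not at a corner. Particles at heights $y$ and $\tilde y$ are pulled apart by about $|y^\gamma-\tilde y^\gamma|$ when they pass the vertex, and the number of passages is not controlled because $c$ may change sign. We therefore measure distances in the variables $(\tau,y^\gamma)$, in which the passages cost nothing. This magnifies normal velocities by $y^{\gamma-1}$, which is affordable if $\omega$ oscillates by less than $y^{1-\gamma}$ at scale $y$. We show that this condition implies uniqueness, by comparing flows as in \cite{MP}, and that it is propagated. For long times we start, as in \cite{W}, from a H\"older estimate with a decaying exponent, and then improve the exponent by an iteration.

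Theorem \ref{T.1.2} rests on an integrated form of the Lyapunov functional argument from \cite{LZ,HZ1}, and on a fixed point argument that removes from $\omega_0$ the particles that will come too close to $\partial\Omega$. The passage from a dense set to a dense $G_\delta$ set goes back to Orlicz \cite{O}.

Section 2 proves Theorem \ref{T.1.1} using three lemmas. The two velocity estimates among them are proved in Section 3, and the remaining lemma and Theorem \ref{T.1.2} in Section 4.

\section{Proof of Theorem \ref{T.1.1}}

After rescaling time we can assume that $\omega_0\in\calB$. We let $\ell(s):=s\ln(2+\frac1s)$ and use Osgood's lemma in two forms. If a bounded $f\ge0$ satisfies $f(t)\le A\int_0^t\ell(f)$, then $f\equiv0$. If it satisfies $|f'|\le A\ell(f)$, then $f(0)\ls f(t)^{\exp(-At)}$, with a constant that is independent of $A$ when $At\le1$.

\subsection{Weak solutions and particle trajectories}\label{SS2.1}

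For now let $\Omega$ be any bounded simply connected domain, and give $\calB$ the weak-$*$ topology. The velocity $u[\omega]$ of any $\omega\in\calB$ has $L^2$ norm at most some $C_\Omega$, is locally log-Lipschitz, and depends on $\omega$ continuously in the topology of locally uniform convergence. So each $\omega\in C([0,T];\calB)$ generates an area-preserving flow $X_t$, with each trajectory defined until it reaches $\partial\Omega$. Weak solutions are constant along their trajectories up to that time \cite[Lemma 3.1]{HZ1}.

\begin{lemma}\label{L.2.1}
Let $\calT:\Omega\to\mathbb D$ be a Riemann mapping and $\rho:=-\ln(1-|\calT|)$. Then
\beq\label{2.1}
\int_\Omega|u[\omega]\cdot\nabla\rho|\,dz\le\frac\pi2\|\omega\|_{L^1}\qquad\forall\omega\in L^\infty(\Omega).
\eeq
Hence almost no trajectory reaches $\partial\Omega$, and any weak solution satisfies $\omega(t)=\omega_0\circ X_t^{-1}$.
\end{lemma}

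Let $\calX_T$ be the set of $\omega\in C([0,T];\calB)$ such that
\[
\left|\int_\Omega(\omega(t)-\omega(t'))\varphi\,dz\right|\le C_\Omega|t-t'|\,\|\nabla\varphi\|_{L^2}\qquad\forall\varphi\in C_c^\infty(\Omega),\ \forall t,t'.
\]
It is convex, compact, and metrizable, also for $T=\infty$ if we use locally uniform convergence in time. It contains each function from $\calB$ transported by one of the above flows.

In the rest of this section $\Omega$ is a convex polygon. Convexity gives \cite{F}
\beq\label{2.2}
|\nabla_zG|\ls|z-z'|^{-1}\qquad\text{and}\qquad|\nabla_z\nabla_{z'}G|\ls|z-z'|^{-2}.
\eeq
So $u$ is bounded, and the usual splitting of the Biot--Savart integral \cite{MP} yields
\beq\label{2.3}
\|u[\omega\circ Z^{-1}]-u[\omega]\|_{L^\infty}\ls\ell\big(\|Z-{\rm id}\|_{L^\infty}\big)
\eeq
for any $\omega\in\calB$ and any area-preserving bijection $Z$ of $\Omega$. A harmonic function that vanishes on the sides of a sector with angle at most $\frac\pi2$ has bounded second derivatives near the vertex. Hence \eqref{2.2} and scaling give $|\nabla_z^2G|\ls|z-z'|^{-2}$ for $z$ away from the obtuse vertices, so
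\beq\label{2.4}
|u(z)-u(\tilde z)|\ls\ell(|z-\tilde z|)\quad\text{outside any fixed neighborhood of the obtuse vertices.}
\eeq

\subsection{Boundary charts and velocity estimates}

We use two kinds of charts, both with a coordinate $w=x+iy$ from the upper half-plane.
\begin{itemize}
\item At an obtuse vertex $\zeta$ with angle $\beta\pi$, we let $z=\zeta+e^{i\phi}w^\beta/\beta$, $\gamma:=2\beta-1\in[\gamma_0,1)$, and $R(w):=|w|$.
\item At a point $\zeta$ of an open side, we let $z=\zeta+e^{i\phi}w$, $\gamma:=\gamma_0$, and $R(w):=1$.
\end{itemize}
Let $H_k:=\{|w|<kr,\ y>0\}$. Here $r\in(0,\frac1{11})$ is so small that $H_{11}$ describes a neighborhood of $\zeta$ in $\Omega$ that is away from all other vertices, and these neighborhoods of distinct obtuse vertices are disjoint. In both cases $J:=|dz/dw|^2=R^{\gamma-1}\ge1$. Define
\[
\tau(w):=\int_0^xJ(x'+iy)\,dx',\qquad\eta(w):=y^\gamma,\qquad S(w):=\frac{y^{\gamma-1}}J=\Big(\frac Ry\Big)^{1-\gamma},
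\]
and let
\[
D(w,\tilde w):=|\tau(w)-\tau(\tilde w)|+|\eta(w)-\eta(\tilde w)|.
\]
Direct computation gives $|\nabla J|\ls J/R$, $|\tau_y|\ls y^{\gamma-1}$, and $|\tau_{yy}|\ls y^{\gamma-2}$. In particular, $J|dw|\ls|d\tau|+|d\eta|\ls y^{\gamma-1}|dw|$. Integrating this along curves, we obtain with $h:=|w-\tilde w|$,
\beq\label{2.5}
h\ls|z-\tilde z|\ls E(w,\tilde w):=h\,(h+R(w))^{\gamma-1}\ls D(w,\tilde w)\ls h^\gamma.
\eeq
Near a point of the real axis other than the vertex, $\tau$ is a constant multiple of $y^\gamma$ plus a smooth function. Therefore
\beq\label{2.6}
D(w,\tilde w)\approx|x-\tilde x|+|y^\gamma-\tilde y^\gamma|\qquad\text{away from the vertex.}
\eeq
So two charts with the same $\gamma$ have comparable distances $D$ on their overlap.

Trajectories solve $J\dot x=\psi_y$ and $J\dot y=-\psi_x$, that is,
\beq\label{2.7}
(\dot\tau,\dot\eta)=V=(V^\tau,V^\eta):=(\psi_y,0)-\psi_x\,\Xi,\qquad\Xi:=\frac{(\tau_y,\gamma y^{\gamma-1})}J.
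\eeq
On the real axis we let $V:=(\psi_y,0)$. Note that
\beq\label{2.8}
|\Xi|\ls S,\qquad|\Xi_x|\ls\frac SR,\qquad|\Xi_y|\ls\frac Sy,\qquad\text{and}\qquad SJy=\eta.
\eeq

We will use the following two conditions on $\omega\in\calB$, with $\sigma\in(0,1)$ and $M<\infty$:
\begin{align}
|\omega(w)-\omega(w')|&\le M\,(D(w,w')+y+y')^\sigma&&\forall w,w'\in H_{10},\tag{H}\\
|\omega(w)-\omega(w')|&\le M\,(|w-w'|+y+y')^\sigma&&\forall w,w'\in H_{10}\setminus H_2.\tag{H$'$}
\end{align}
Neither of them requires continuity inside $\Omega$. If they hold for almost all pairs, then they hold for all pairs once $\omega$ is replaced by the upper limit of its local averages. So they define closed convex subsets of $\calB$. The constants in the next two lemmas depend on the chart, $\sigma$, and $M$.

\begin{lemma}\label{L.2.2}
Let $\omega\in\calB$ and $w,\tilde w\in\overline{H_7}$, with $\tilde y\le y$. Write $D:=D(w,\tilde w)$ and $\eta:=\eta(w)$.

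(i) We have $|\nabla\psi(w)|\ls1$ and $|\psi_x\Xi|(w)\ls\ell(\eta)$. If $\tilde y=0$, then $|V(w)-V(\tilde w)|\ls\ell(D)$.

(ii) If {\rm(H)} holds, then $|V^\eta(w)|\ls\eta$ and
\[
|V(w)-V(\tilde w)|\ls D+\ell(\eta)D^\sigma.
\]

(iii) If {\rm(H)} holds with $\sigma>1-\gamma$, then $|V(w)-V(\tilde w)|\ls\ell(D)$.
\end{lemma}

\begin{lemma}\label{L.2.3}
Let $\omega\in\calB$ satisfy {\rm(H)} with $\sigma>1-\gamma$. Let $Z$ be an area-preserving bijection of $\Omega$ with $|Z-{\rm id}|\le\delta$, where $\delta$ is small. Assume that either
\begin{itemize}
\item[(A)] $D(Zw',w')\le\delta$ for all $w'\in H_{10}$, or
\item[(B)] $D(Zw',w')\le\delta$ for all $w'\in H_4$, and $\omega$ satisfies {\rm(H$'$)}.
\end{itemize}
Then $|V[\omega\circ Z^{-1}]-V[\omega]|\ls\ell(\delta)$ on $H_7$.
\end{lemma}

Lemma \ref{L.2.2}(i) and \eqref{2.4} show that no trajectory reaches $\partial\Omega$. They also define $X_t$ on $\partial\Omega$, if near obtuse vertices we solve $\dot\tau=V^\tau$. Speeds are bounded in both $z$ and $w$. Hence on time intervals of some fixed length, two nearby particles either stay in the set $\overline{H_7}$ of one obtuse vertex or stay away from all obtuse vertices. Thus any time interval $[0,T]$ requires only a bounded number of changes of chart.

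\subsection{A uniqueness criterion}

\begin{lemma}\label{L.2.4}
Let $\omega$ be a weak solution on $(0,T)$. Assume that there are $\sigma\in(1-\gamma_0,1)$ and $M<\infty$ such that one of the following holds for all $t\in[0,T]$.
\begin{itemize}
\item[(A)] All angles of $\Omega$ are equal, and $\omega(t)$ satisfies {\rm(H)} in each of finitely many charts whose sets $H_3$ cover a neighborhood of $\partial\Omega$ in $\Omega$.
\item[(B)] $\omega(t)$ satisfies {\rm(H)} and {\rm(H$'$)} in the chart of each obtuse vertex.
\end{itemize}
Then $\omega$ is the only weak solution on $(0,T)$ with its initial value, and its flow maps extend to H\"older homeomorphisms of $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\tilde\omega$ be another one, and assume that it agrees with $\omega$ up to some time $t_0$. Let $X_t$ and $\tilde X_t$ be the two flows started at time $t_0$, and let $Z_t:=\tilde X_t\circ X_t^{-1}$. Then $\tilde\omega(t)=\omega(t)\circ Z_t^{-1}$ by Lemma \ref{L.2.1}.

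For a point $z$ from the set $H_5$ of one of the listed charts, measure the distance of $X_tz$ and $\tilde X_tz$ by the function $D$ of that chart. For any other $z$, use the Euclidean distance. Let $\delta(t)$ be the supremum of all these distances. For small $t-t_0$, particles of the first kind stay in $H_6$ and fill $H_4$, while the others stay outside all the sets $H_4$.

By \eqref{2.5}, the map $Z_t$ satisfies the hypotheses of Lemma \ref{L.2.3} with $C\delta(t)$ in place of $\delta$. In case (A) we also use here that the distances $D$ are comparable on overlaps, and are comparable to the Euclidean distance away from $\partial\Omega$. So for particles of the first kind, Lemmas \ref{L.2.2}(iii) and \ref{L.2.3} give
\[
\big|V[\omega](X_tz)-V[\tilde\omega](\tilde X_tz)\big|\le\big|V[\omega](X_tz)-V[\omega](\tilde X_tz)\big|+\big|V[\omega]-V[\tilde\omega]\big|(\tilde X_tz)\ls\ell(\delta(t)).
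\]
For the others, \eqref{2.3} and \eqref{2.4} give the same bound on the difference of their velocities. Hence $\delta(t)\ls\int_{t_0}^t\ell(\delta)$, so $\delta$ vanishes on a time interval beyond $t_0$. This proves uniqueness. The last claim follows from Lemma \ref{L.2.2}(iii), \eqref{2.4}, \eqref{2.5}, and Osgood's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T.1.1}(i)}

Fix $\sigma\in(1-\gamma_0,\alpha)$. Let $\mathcal K\subseteq\calX_T$ consist of those $\omega$ that satisfy (H) and (H$'$) with a constant $M$, at all obtuse vertices and all times. This set is non-empty, convex, and compact. For $\omega\in\mathcal K$ with flow $X_t$, let $\Phi(\omega)(t):=\omega_0\circ X_t^{-1}$. The map $\Phi:\mathcal K\to\calX_T$ is continuous, because trajectories stay in $\Omega$ and depend continuously on $\omega$.

We claim that $\Phi(\mathcal K)\subseteq\mathcal K$ if $M$ is large and then $T$ is small. Take $w,w'\in H_{10}$ at a time $t\le T$, and let $z_0,z_0'$ be their preimages under $X_t$. If one of the preimages lies outside the neighborhood on which $\omega_0$ is H\"older, then $y+y'\gtrsim1$ because $u$ is bounded, so both conditions are trivial. They are also trivial if one point lies in $H_2$ and the other outside $H_3$.

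If $w,w'\in H_3$, then Lemma \ref{L.2.2}(iii), Osgood's lemma, and \eqref{2.5} give
\[
|z_0-z_0'|\le C\,D(w,w')^{\sigma/\alpha}.
\]
This holds once $T$ is small depending on $M$, and then $C$ does not depend on $M$. If $w,w'\notin H_2$, then \eqref{2.4} similarly gives $|z_0-z_0'|\le C|w-w'|^{\sigma/\alpha}$. So $\Phi(\omega)$ satisfies (H) and (H$'$) with a constant that is independent of $M$, and the claim follows.

By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point. It is a weak solution to which Lemma \ref{L.2.4}(B) applies.

\subsection{Proof of Theorem \ref{T.1.1}(ii) and (iii)}

Let $\omega$ be any global weak solution and fix $T<\infty$, on which all constants may now depend. We will verify the hypotheses of Lemma \ref{L.2.4}. For $\zeta\in\partial\Omega$ let $\omega_b(t,X_t\zeta):=\omega_0(\zeta)$, where $\omega_0(\zeta):=a$ in case (iii). In all cases we have $|\omega_0(z)-\omega_0(\zeta)|\ls|z-\zeta|^\alpha$ for $z\in\overline\Omega$ and $\zeta\in\partial\Omega$.
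\smallskip

{\it Step 1: A small exponent.} Lemma \ref{L.2.2}(i), \eqref{2.4}, and \eqref{2.5}, used on finitely many short time intervals, yield $\kappa>0$ such that
\[
|X_t^{-1}z-X_t^{-1}\zeta|\ls|z-\zeta|^\kappa\qquad\forall(t,z,\zeta)\in[0,T]\times\overline\Omega\times\partial\Omega.
\]
So $|\omega(t,z)-\omega_b(t,\zeta)|\ls|z-\zeta|^{\alpha\kappa}$. Comparing $\omega(t,w)$ and $\omega(t,w')$ with the value of $\omega_b$ at the boundary point below $w$, we find that in every chart, (H) holds on $[0,T]$ with some $\sigma>0$. Hence Lemma \ref{L.2.2}(ii) applies.
\smallskip

{\it Step 2: Particles follow the boundary flow.} Non-obtuse vertices are stationary. So by \eqref{2.4}, all boundary trajectories that visit the chart of an obtuse vertex during $[0,T]$ stay in a compact set that contains no non-obtuse vertex. Cover a neighborhood of this set by the sets $H_3$ of finitely many charts.

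Let $z$ lie in the chart of an obtuse vertex at time $t$, at a small height $y$, and let $\zeta$ be the boundary point with the same $\tau$. Follow both particles back in time. In whichever chart they are, let $\bar y$ be the height of the first one, and let $N$ be $\bar y^{\gamma_0}$ plus the absolute value of the difference of their $\tau$-coordinates. Since $\eta\le D\le N$, Lemma \ref{L.2.2}(ii) gives
\[
|\dot{\bar y}|\ls\bar y\qquad\text{and}\qquad|\dot N|\ls N.
\]
By \eqref{2.6}, a change of chart alters $\bar y$ and $N$ by bounded factors. Therefore
\beq\label{2.9}
X_t^{-1}z\ \text{ has height $\approx y$ in one of the charts},\qquad|X_t^{-1}z-X_t^{-1}\zeta|\ls y^{\gamma_0}.
\eeq
The same argument for two boundary points gives $|X_t^{-1}\zeta-X_t^{-1}\zeta'|\ls|\tau(\zeta)-\tau(\zeta')|$.
\smallskip

{\it Step 3: Cases (ii)(a) and (iii).} Step 2 shows that in the chart of any obtuse vertex,
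\[
|\omega(t,w)-\omega(t,w')|\ls|\tau(w)-\tau(w')|^\alpha+(y+y')^{\alpha\gamma_0}.
\]
This and \eqref{2.6} give (H) and (H$'$) with $\sigma=\alpha\gamma_0$, which exceeds $1-\gamma_0$ in case (ii)(a).

In case (iii), note that $\Pi\ls y$ in every chart (at an obtuse vertex we have $\Pi\approx y|w|^\gamma$). So \eqref{2.9} yields $|\omega(t,w)-a|\ls y^\alpha$, and (H) and (H$'$) hold with any $\sigma\in(1-\gamma_0,\alpha)$. In both cases Lemma \ref{L.2.4}(B) applies.
\smallskip

{\it Step 4: Case (ii)(b).} Now all charts have $\gamma=\gamma_0$. Fix finitely many of them as in Lemma \ref{L.2.4}(A). Let $\sigma_*>0$ be the supremum of those $\sigma\in(0,1)$ for which (H) holds on $[0,T]$ in all of them, with some $M$.

Take $\sigma<\sigma_*$ and two points $w,w'$ at time $t$, with $D(w,w')+y+y'$ small, and follow them back in time. Their heights change by bounded factors. With $\eta:=(y+y')^\gamma$, Lemma \ref{L.2.2}(ii) and Young's inequality show that their distance satisfies
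\[
|\dot D|\ls D+\ell(\eta)D^\sigma\ls D+\ell(\eta)^{1/(1-\sigma)}.
\]
So for each $e<\frac\gamma{1-\sigma}$, the distance of their preimages is at most a multiple of $D(w,w')+(y+y')^e$. Since $\omega_0$ is $\alpha$-H\"older near $\partial\Omega$, it follows that
\[
\sigma_*\ge\alpha\min\Big\{1,\frac\gamma{1-\sigma}\Big\}\qquad\forall\sigma<\sigma_*.
\]
If $\sigma_*\le1-\gamma$, then this gives $\sigma_*(1-\sigma_*)\ge\alpha\gamma$. But the maximum of $s(1-s)$ on $[0,1-\gamma]$ is $\gamma(1-\gamma)$ when $\gamma\ge\frac12$, and $\frac14$ otherwise. By our hypotheses it is less than $\alpha\gamma$ in both cases. Hence $\sigma_*>1-\gamma$, and Lemma \ref{L.2.4}(A) finishes the proof. \qed

\section{Proofs of Lemmas \ref{L.2.2} and \ref{L.2.3}}

For $w,w'$ in the upper half-plane let $s:=|w-w'|$ and $d:=|w-\overline{w'}|\approx y+s$. The Green's function of the half-plane is $G_0=\frac1{4\pi}\ln(1+4yy's^{-2})$. It satisfies $|\nabla G_0|\ls s^{-1}$ and $|\nabla^2G_0|\ls s^{-2}$, as well as
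\beq\label{3.1}
|\partial_xG_0|\ls\frac{yy'}{sd^2},\qquad|\partial_x^2G_0|\ls\frac{yy'}{s^2d^2},\qquad|\nabla_{w'}\partial_xG_0|\ls\frac y{s^2d}.
\eeq
Fix a smooth cutoff $\xi$ that equals 1 on $H_9$ and 0 outside $H_{19/2}$, and let $\mu:=\xi J\omega$. Then for $w\in H_9$,
\beq\label{3.2}
\psi(w)=\int G_0(w,w')\mu(w')\,dw'+\int_\Omega K(w,z')\,\omega(z')\,dz',
\eeq
where $K:=G-\xi(w')G_0$. The function $K$ is harmonic in $w\in H_9$ and vanishes on the real axis, and the same is true in $w'\in H_9$. By odd reflection and \eqref{2.2}, its derivatives in $w\in H_8$ are bounded and Lipschitz in $z'$. Below, $R,J,S,\eta$ without an argument are evaluated at $w$.

\subsection{Proof of Lemma \ref{L.2.2}}

Let $w,\tilde w\in H_8$, $h:=|w-\tilde w|$, and $E:=E(w,\tilde w)$. Since $|\mu|\le R(\cdot)^{\gamma-1}$, the gradient of $\psi$ is bounded. Splitting the first integral in \eqref{3.2} at $s=2h$ gives
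\beq\label{3.3}
|\nabla\psi(w)-\nabla\psi(\tilde w)|\ls E\ln\Big(2+\frac Rh\Big)\ls\ell(E).
\eeq
At a vertex we used $\gamma<1$, due to which the region $s\ge2(h+R)$ contributes no logarithm. Since $\psi_x=0$ on the real axis, we get $|\psi_x|\ls Jy\ln\frac{2R}y$. Now (i) follows from \eqref{2.5}, \eqref{2.7}, and \eqref{2.8}.
\smallskip

From now on assume (H). For a small $c>0$, let
\[
Q:=\{w'\,:\,y'>0,\ |x'-x|<cR,\ |y'-y|<cR\},
\]
and let $h\le\frac c4R$. Write $\psi=\psi^1+\psi^2$, where $\psi^2$ is the $G_0$-potential of
\[
\nu(w'):=\big(\mu(x'+iy')-\mu(x+iy')\big)\mathbf 1_Q(w').
\]
The potential of $\mu(x+iy')\mathbf 1_Q$ is, in $Q$, the sum of two functions. The first depends only on the height and has second derivative $O(J)$. The second is harmonic and of size $O(JR^2)$. The remaining parts of $\psi^1$ are harmonic in $Q$ with second derivatives $O(J)$. If $Q$ touches the real axis, then all these harmonic functions can be taken to be odd. Therefore on the segment from $w$ to $\tilde w$ we have
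\beq\label{3.4}
|\nabla^2\psi^1|\ls J,\qquad\text{and}\qquad|\psi^1_{xx}|\ls\frac{Jy}R\quad\text{if }\tilde y=y.
\eeq
From (H) and $|\nabla J|\ls J/R$ we also get
\beq\label{3.5}
|\nu(w')|\ls J\,\frac sR+J\,(Js+y')^\sigma.
\eeq

In particular, $|\nu|\ls J((s/R)^\sigma+y^\sigma)$. So splitting at $s=2h$ bounds the increment of $\nabla\psi^2$ by a multiple of $Jh(1+y^\sigma\ln\frac Rh)$. This and \eqref{3.4} yield
\beq\label{3.6}
|\nabla\psi(w)-\nabla\psi(\tilde w)|\ls E+Jy\min\{h,y\}^\sigma,
\eeq
which also holds for $h>\frac c4R$ by \eqref{3.3}. Taking $\tilde w=x$ gives
\beq\label{3.7}
|\psi_x|\ls Jy,\qquad\text{and so}\qquad|\psi_x\Xi|\ls\eta.
\eeq

We need a better estimate for horizontal increments of $\psi_x$. Let $\tilde y=y$ and $h\le\frac c4R$. We use $|\nu|\ls J(s/R+(Jd)^\sigma)$, which follows from \eqref{3.5}. For $s\le2h$ we apply the first bound in \eqref{3.1} at each of the two points, and for $s\ge2h$ we apply the second one. Together with \eqref{3.4} this gives
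\[
|\psi_x(w)-\psi_x(\tilde w)|\ls\frac{Jyh}R\ln\frac{2R}y+
\begin{cases}
Jh\,(Jy)^\sigma\ln\frac{2y}h&\text{if }h\le y,\\[2pt]
Jy\,(Jh)^\sigma\ln\frac{2R}y&\text{if }h\ge y.
\end{cases}
\]
Multiply this by $S$. The first term becomes $Jh\,(y/R)^\gamma\ln\frac{2R}y\ls Jh$, and the second is at most a multiple of $\ell(\eta)(Jh)^\sigma$ in both cases. If $\sigma>1-\gamma$, then due to $J\ge1$ the second term is also at most a multiple of
\[
Jh\,y^{\gamma+\sigma-1}\ln\frac{2y}h\quad(\text{if }h\le y)\qquad\text{or}\qquad Jh\,y^{\gamma+\sigma-1}\ln\frac2y\quad(\text{if }h\ge y).
\]
Hence
\beq\label{3.8}
S\,|\psi_x(w)-\psi_x(\tilde w)|\ls
\begin{cases}
Jh+\ell(\eta)(Jh)^\sigma&\text{for any }\sigma,\\
\ell(Jh)&\text{for }\sigma>1-\gamma.
\end{cases}
\eeq

Now let $w,\tilde w$ be as in the lemma, and let $c_1>0$ be small. If $D\ge c_1\eta$, then \eqref{3.6}, \eqref{3.7}, and $Jy\le\eta$ give $|V(w)-V(\tilde w)|\ls D$. So assume that $D\le c_1\eta$. Then $\tilde y\approx y$, $h\le\frac c8R$, and
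\[
J|x-\tilde x|+SJ|y-\tilde y|\ls D.
\]
By \eqref{2.8} and \eqref{3.7},
\[
|\Xi(w)-\Xi(\tilde w)|\,|\psi_x(w)|\ls\eta\Big(\frac{|x-\tilde x|}R+\frac{|y-\tilde y|}y\Big)\ls D.
\]
It remains to bound the increments of $\psi_y$ and of $S(w)\psi_x$. We split the latter into a vertical and a horizontal one, and the horizontal one is covered by \eqref{3.8}. The vertical one and the increment of $\psi_y$ are $O(D+\eta D^\sigma)$ by \eqref{3.6}, and they are $O(\ell(D))$ by \eqref{3.3}. This proves (ii) and (iii). \qed

\subsection{Proof of Lemma \ref{L.2.3}}

Let $\dot\psi:=\psi[\omega\circ Z^{-1}]-\psi[\omega]$, so that
\[
\dot\psi(w)=\int_\Omega\big(G(w,Zz')-G(w,z')\big)\,\omega(z')\,dz'.
\]
We need to show that $|\dot\psi_y|+S|\dot\psi_x|\ls\ell(\delta)$ on $H_7$. The kernel $K$ contributes $O(\delta)$ to $\dot\psi_y$ and $O(y\delta)$ to $\dot\psi_x$. Since $Sy\le1$, it suffices to consider the kernel $\xi G_0$.

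In both cases (A) and (B) we have $E(Zw',w')\ls\delta$ on $H_{10}$. Hence
\beq\label{3.9}
J(w')\,|Zw'-w'|\ls\delta.
\eeq
The only exception is the half-disc $|w'|\le\delta^{1/\gamma}$ at a vertex. There $|Zw'-w'|\ls\delta^{1/\gamma}$, so \eqref{3.9} holds on average, which is all we will need.

Define $h_0$ by $h_0(h_0+R)^{\gamma-1}=\delta$. Call $w'$ {\it near} if $s\le Ch_0$, with a large $C$, and {\it far} otherwise. Near points are mapped by $Z$ into $\{s\ls h_0\}$, and far points satisfy $|Zw'-w'|\le\frac s2$. Since $Z$ preserves the measure $J\,dw'$, we obtain
\[
|\nabla\dot\psi(w)|\ls\int_{s\ls h_0}\frac{J(w')}s\,dw'+\delta\int_{h_0\le s\le2}\frac{dw'}{s^2}+\delta\ls\ell(\delta).
\]

It remains to bound $S\dot\psi_x$. Let $C_0$ be large. If $\eta\le C_0\delta$, then Lemma \ref{L.2.2}(i), applied to each of the two vorticities, shows that $|\dot\psi_x\Xi|\ls\ell(\delta)$. Since $|\Xi|\approx S$, this is what we need. So let $\eta\ge C_0\delta$, in which case $h_0\approx\delta/J$ and $h_0\ll R$.

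Cover $H_{10}$ by squares in the $(\tau,\eta)$-plane whose sides are small multiples of the local value of $y$. (This is possible because $y$ is a Lipschitz function of $\eta$.) Pick one value of $\omega$ in each square and combine these values via a partition of unity. By (H), this gives $\omega=\omega^\flat+\omega^\sharp$ with
\beq\label{3.10}
|\omega^\sharp|\ls y^\sigma\qquad\text{and}\qquad|\nabla_{\tau,\eta}\,\omega^\flat|\ls y^{\sigma-1}.
\eeq
In case (B) do the same in the $(x,y)$-plane on $H_{10}\setminus H_2$, using (H$'$), and glue the two decompositions inside $H_3\setminus H_2$. Then \eqref{3.10} still holds, and in addition $|\nabla_{x,y}\,\omega^\flat|\ls y^{\sigma-1}$ outside $H_3$.

Because $\sigma>1-\gamma$, the function $y^{\sigma-1}=\eta^{-(1-\sigma)/\gamma}$ is integrable in $\eta$ at 0. Join $w'$ to $Z^{-1}w'$ by a path that first rises by $\delta$ in $\eta$, then moves in $\tau$, and then descends. In case (B) and outside $H_{7/2}$, use the coordinates $(x,y)$ for this path instead. Integrating the gradient along it gives
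\[
|\omega^\flat(Z^{-1}w')-\omega^\flat(w')|\ls\delta\,(y')^{\sigma-1}\qquad\text{on }H_{19/2}.
\]
Since $Z$ preserves area, the contribution of $\omega^\flat$ to $\dot\psi_x(w)$ is therefore at most a multiple of
\[
\delta\int_{H_{10}}|\partial_xG_0(w,w')|\,(y')^{\sigma-1}J(w')\,dw'\ls\delta Jy^\sigma.
\]
Indeed, where $R(w')\ge\frac R2$ we have $J(w')\ls J$, and the integral of $|\partial_xG_0|(y')^{\sigma-1}$ over the half-plane is a finite multiple of $y^\sigma$ by \eqref{3.1} and scaling. The region $R(w')\le\frac R2$ adds $O(yR^{\sigma+\gamma-2})=O(Jy^\sigma)$ to the integral.

For $\omega^\sharp$ we use \eqref{3.1}, \eqref{3.9}, and \eqref{3.10}. The near points contribute at most a multiple of
\[
(y+h_0)^\sigma J\int_{s\ls h_0}|\partial_xG_0|\,dw'\ls(y+h_0)^\sigma Jy\ln\Big(1+\frac{h_0}y\Big)\ls Jh_0y^\sigma\approx\delta y^\sigma,
\]
and the far points at most a multiple of
\[
\delta\int_{s\ge h_0}\frac{y\,(y')^\sigma}{s^2d}\,dw'\ls\delta y^\sigma\ln\Big(2+\frac y{h_0}\Big)\ls y^\sigma\ell(\delta).
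\]
Since $S\le SJ=y^{\gamma-1}$, we conclude that $S|\dot\psi_x|\ls(1+y^{\gamma+\sigma-1})\,\ell(\delta)\ls\ell(\delta)$. \qed

\section{Proofs of Lemma \ref{L.2.1} and Theorem \ref{T.1.2}}

In this section $\Omega$ is any bounded simply connected domain.

\subsection{Proof of Lemma \ref{L.2.1}}

The measure $|u\cdot\nabla\rho|\,dz=|d\psi\wedge d\rho|$ is conformally invariant. So in polar coordinates $(r,\phi)$ on $\mathbb D$, the left-hand side of \eqref{2.1} is
\[
\int_0^1\!\!\int_0^{2\pi}|\partial_\phi\psi|\,d\phi\,\frac{dr}{1-r}.
\]
It suffices to bound this by $\frac\pi2$ when $\psi$ is the Green's function of $\mathbb D$ with pole at some $r'\in[0,1)$. That function is non-negative, even in $\phi$, and non-increasing in $\phi\in[0,\pi]$. With $p:=\frac{1-r}{1+r}$ and $q:=\frac{1-r'}{1+r'}$ we therefore have
\[
\int_0^{2\pi}|\partial_\phi\psi|\,d\phi\le2\psi(r,0)=\frac1\pi\ln\frac{1-rr'}{|r-r'|}=\frac1\pi\ln\frac{p+q}{|p-q|}.
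\]
Now \eqref{2.1} follows from $\frac{dr}{1-r}\le\frac{|dp|}p$ and $\int_0^\infty\ln\frac{p+q}{|p-q|}\,\frac{dp}p=\frac{\pi^2}2$.

For $n\in\mathbb N$, let $m_n(z)$ be the supremum of $|\rho(X_tz)-\rho(z)|$ over all $t\le n$ at which $X_tz$ is defined. This is infinite if the trajectory reaches $\partial\Omega$ by time $n$. Since $X_t$ is injective and preserves area, \eqref{2.1} gives
\beq\label{4.1}
\int_\Omega m_n\,dz\le\frac\pi2\,n\,|\Omega|\,\|\omega\|_{L^\infty}.
\eeq
So $X_t$ is defined almost everywhere, and then its range has full measure. The last claim now follows from \cite[Lemma 3.1]{HZ1}. \qed

\subsection{Proof of Theorem \ref{T.1.2}}

(i) We can assume that $\omega_0\in\calB$. Choose $\lambda_0,\lambda_1,\dots>0$ so large that
\[
|\{\rho>\lambda_0\}|+\sum_{n\ge1}\frac{\pi n|\Omega|}{2\lambda_n}<\eps.
\]
Let $f:[0,\infty]\to[0,1]$ be continuous, with $f=1$ on $[0,1]$ and $f=0$ on $[2,\infty]$. For any $\omega\in\calX_\infty$, not necessarily a solution, define $X_t$ and $m_n$ as above and let
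\[
\chi_\omega:=f\Big(\frac\rho{\lambda_0}\Big)\prod_{n\ge1}f\Big(\frac{m_n}{\lambda_n}\Big).
\]
Then $|\{\chi_\omega\ne1\}|<\eps$ by \eqref{4.1}. Moreover, all trajectories that start in $\{\chi_\omega>0\}$ stay in the compact set $K_n:=\{\rho\le2\lambda_0+2\lambda_n\}$ up to time $n$. Let $\Phi(\omega)\in\calX_\infty$ be the transport of $\chi_\omega\omega_0$ by $X_t$.

Trajectories depend continuously on $\omega$ as long as they stay in a compact subset of $\Omega$. So each factor of $\chi_\omega(z)$ is continuous in $\omega$. By \eqref{4.1}, the factors with $n\ge n_0$ all equal 1 outside a set whose measure tends to 0 as $n_0\to\infty$, uniformly in $\omega$. Thus $\omega\mapsto\chi_\omega$ is continuous into $L^1(\Omega)$, and $\Phi$ is continuous on $\calX_\infty$. The Schauder--Tychonoff theorem provides a fixed point $\omega$. This is a global weak solution with initial value $\chi\omega_0$, where $\chi:=\chi_\omega$.

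Its uniqueness follows as in \cite[Proposition 3.2]{LZ}. By Lemma \ref{L.2.1}, any weak solution with this initial value is the transport of $\chi\omega_0$ by its own flow $\tilde X_t$. Let $\delta(t):=\sup_{\{\chi>0\}}|X_t-\tilde X_t|$. As long as $t\le n$ and $\delta$ is small, both vorticities are supported in a fixed compact neighborhood of $K_n$ in $\Omega$. There $G$ differs from the Newtonian kernel by a smooth function, so $\delta(t)\ls\int_0^t\ell(\delta)$ as in \cite{MP}. Hence $\delta\equiv0$.

(ii) For $\omega_0\in\calB$, let $\Sigma(\omega_0)$ be the non-empty set of global weak solutions with this initial value. It is a subset of $\calX_\infty$ by Lemma \ref{L.2.1}. Assume that $\omega_0^k\to\omega_0$ in $L^1(\Omega)$ and $\omega^k\in\Sigma(\omega_0^k)$. Then a subsequence of $\omega^k$ converges in $\calX_\infty$. The velocities converge locally uniformly along it, so the limit belongs to $\Sigma(\omega_0)$.

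It follows that the diameter of $\Sigma(\omega_0)$, in any metric for $\calX_\infty$, is an upper semicontinuous function on $(\calB,\|\cdot\|_{L^1})$. Its zero set is therefore a $G_\delta$ set, and this set is dense by (i). \qed

\end{document}
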